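\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rank}{rank}

\title{A direct proof of the QGLBT for polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quantitative generalized lower bound theorem (QGLBT) of Adiprasito, Burens and Nevo bounds the toric $g$-numbers of a polytope from below by the homology of its induced subcomplexes. We give a short proof, for all polytopes and with the full constant $\binom{d+1}{k}$. It uses no subdivision: the inequality follows from Karu's degree bounds and one dimension count in a Koszul complex.
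\end{abstract}

\section{Introduction}

By the $g$-theorem \cite{BilleraLee,Stanley80}, a simplicial $d$-polytope has $g_k\ge 0$ for $k\le d/2$, and the Generalized Lower Bound Theorem \cite{MW,MN} describes the case of equality. Stanley's toric $g$-numbers \cite{Stanley87} are defined for all polytopes, and they remain nonnegative by Karu's hard Lefschetz theorem \cite{Karu} for combinatorial intersection cohomology \cite{BBFK,BL}. Topology forces better bounds. In the simplicial case, Adiprasito \cite{Adi} showed that the homology of an induced subcomplex contributes to $g_k$; see also \cite{Kalai,ANS} and the recent \cite{AH}. Our subject is the version for general polytopes, due to Adiprasito, Burens and Nevo.

Let $P$ be a polytope with vertex set $V$, and let $W\subseteq V$. The induced subcomplex $P_W$ consists of the faces in $\partial P$ that have all their vertices in $W$. Let $N$ be the subcomplex of $\partial P$ generated by the facets that meet $W$. Its underlying space is the closure of $\partial P\setminus P_{V\setminus W}$. Put
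\[
\alpha_{k-1}(P_W)=\rank\big[\widetilde H_{k-1}(P_W;\R)\longrightarrow \widetilde H_{k-1}(N;\R)\big].
\]

\begin{theorem}[QGLBT, {\cite[Thm.~1.4]{ABN}}]\label{thm:main}
For every $d$-polytope $P$, every set $W$ of its vertices and every $0\le k\le d/2$,
\[
\binom{d+1}{k}\,\alpha_{k-1}(P_W)\ \le\ g_k(P).
\]
\end{theorem}

Neither $P$ nor $P_W$ is assumed to be simplicial or rational. Homology has to be reduced when $k=1$, as the simplex shows.

The proof in \cite{ABN} passes to the second barycentric subdivision, where $P_W$ has a regular neighborhood. There it combines a theorem of Novik and Swartz \cite{NS} on socles of Buchsbaum modules with the Lefschetz property of vertex stars. A spectral sequence is invoked to raise the constant from $\binom dk$ to $\binom{d+1}k$, with a separate statement for $d=2k$. Finally the resulting classes are carried back to $P$, which requires control of the Gysin images created by the subdivision.

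We stay on the face lattice of $P$ and need none of these steps. We form the cochain complex of $P_W$ with coefficients in the intersection cohomology of stars, discard the summands that could have relations in low degree, and count dimensions. All that we quote about intersection cohomology are the standard facts in Theorem~\ref{thm:IH}. These rest on Karu's theorem, as one should expect, since Theorem~\ref{thm:main} contains the inequality $g_k\ge0$.

Two of our tools are borrowed. For face rings, the idea of tensoring a complex of stars with a Koszul complex appears in a remark in \cite[Sec.~3.1]{ABN}, and it is developed by Adiprasito and Yashfe \cite{AY} under the name of the partition complex. The rule by which we discard summands is modelled on the perverse truncations of Braden and Lunts \cite[Sec.~6]{BrL} and Karu \cite[Sec.~4]{KaruRel}. The new observation is that this truncation does not change the complex in degree zero, which is where the topology of $P_W$ is recorded.

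We also recover the following necessary conditions for $g_k$ to vanish. A \emph{missing simplex} is a simplex that is not a face of $P$ although all its proper faces are.

\begin{corollary}[{\cite[Thm.~1.3]{ABN}}]\label{cor:zero}
If a $d$-polytope $P$ has $g_k(P)=0$, where $1\le k\le d/2$, then $\alpha_{k-1}(P_W)=0$ for all $W$, and each missing $k$-simplex lies in a facet of $P$.
\end{corollary}

Outline: Section~\ref{sec:IH} collects what we need about intersection cohomology sheaves. Section~\ref{sec:QGLBT} proves Theorem~\ref{thm:main} and then Corollary~\ref{cor:zero}.

\section{Intersection cohomology on the face lattice}\label{sec:IH}

We recall the theory of \cite{BBFK,BL} for the cone over $P$, following Braden's survey \cite[Sec.~2]{Braden}. Place $P$ in the hyperplane $x_0=1$ of $\R^{d+1}$, and let $A=\R[x_0,\dots,x_d]$, with the variables in degree $1$. Modules are finitely generated and graded, maps preserve degrees, and $M(-i)_j=M_{j-i}$. We write
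\[
\beta_{p,k}(M)=\dim\Tor^A_p(M,\R)_k ,
\]
so $\beta_{0,k}(M)$ is the number of minimal generators of degree $k$. Both $\emptyset$ and $P$ count as faces, and $\emptyset$ always belongs to $P_W$ and $N$. For a face $F$, put $|F|=\dim F+1$, and let $A_F$ be the ring of polynomial functions on the linear span of $F$, a quotient of $A$.

A \emph{sheaf} $\cM$ consists of an $A_F$-module $\cM(F)$ for each face $F$, called its stalk, and compatible $A$-linear restriction maps $\cM(G)\to\cM(F)$ for $F\subseteq G$. Kernels and quotients are formed stalk by stalk. For a subcomplex $X$, the module of sections $\cM(X)$ consists of the families $(s_F)_{F\in X}$ that are compatible with restriction. The kernel of $\cM(G)\to\cM(\partial G)$ is denoted by $\cM(G,\partial G)$.

The sheaf is \emph{flabby} if $\cM(G)\to\cM(\partial G)$ is onto for every $G$, or equivalently if every section over a subcomplex extends to $P$. This is the usual notion for the topology whose open sets are the subcomplexes. In particular, a bounded exact complex of flabby sheaves stays exact when we take sections. A flabby sheaf is \emph{pure} if each $\cM(F)$ is free over $A_F$.

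Each face $F$ gives a pure sheaf $\cL^F$. Set $\cL^F(G)=0$ for $G\not\supseteq F$ and $\cL^F(F)=A_F$. For $G\supsetneq F$, inductively let $\cL^F(G)\to\cL^F(\partial G)$ be a minimal free cover over $A_G$. The intersection cohomology sheaf is $\cL=\cL^\emptyset$. By construction it vanishes in negative degrees, and in degree $0$ it is the constant sheaf $\R$.

\begin{theorem}[\cite{BBFK,BL,Karu}]\label{thm:IH}\leavevmode
\begin{enumerate}
\item[\rm(a)] Every pure sheaf is a finite direct sum of sheaves $\cL^F(-i)$.
\item[\rm(b)] For $F\subsetneq G$, the module $\cL^F(G)$ is generated in degrees $<\frac{|G|-|F|}2$, and $\cL^F(G,\partial G)$ is a free $A_G$-module generated in degrees $>\frac{|G|-|F|}2$.
\item[\rm(c)] $\beta_{0,k}(\cL(P))=g_k(P)$ for $0\le k\le d/2$.
\end{enumerate}
\end{theorem}

See \cite[Thms.~2.3, 2.4 and 2.6]{Braden}. The freeness in (b) appears there in an equivalent form: $\cL^F(\partial G)$ is free of finite rank over a polynomial subring of $A_G$ with one variable fewer, and so has projective dimension one over $A_G$.

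Define the \emph{level} of $\cM=\cL^F(-i)$ to be $\lambda=|F|-2i$. In these terms, for every face $G$,
\begin{equation}\label{eq:deg}
\begin{aligned}
\cM(G)&\ \text{ is generated in degrees }\le (|G|-\lambda)/2,\\
\cM(G,\partial G)&\ \text{ is generated in degrees }\ge (|G|-\lambda)/2,
\end{aligned}
\end{equation}
and both inequalities are strict unless $G=F$. We draw two consequences. The second is known \cite[Sec.~6.6]{BrL}, \cite[Thm.~2.4]{KaruRel}, but we include its proof.

\begin{lemma}\label{lem:tor}
Let $p\ge1$ and $k\le d/2$. If $\cM=\cL^F(-i)$ has level at most $p$, then $\beta_{p,k}(\cM(\partial P))=0$.
\end{lemma}

\begin{proof}
If $F=P$, the module is zero. Otherwise $0\to\cM(P,\partial P)\to\cM(P)$ is a free resolution of it, which settles $p\ge2$. For $p=1$, the generators of $\cM(P,\partial P)$ have degree $>d/2$ by \eqref{eq:deg}.
\end{proof}

\begin{lemma}\label{lem:level}
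Let $\cM=\cL^F(-i)$ and $\cM'=\cL^{F'}(-i')$ have levels $\lambda\ge\lambda'$. If $\varphi\colon\cM\to\cM'$ is nonzero, then $\cM=\cM'$ and $\varphi$ is a scalar.
\end{lemma}

\begin{proof}
Let $G$ be a minimal face at which $\varphi$ is nonzero. Then $\varphi$ maps $\cM(G)$ into $\cM'(G,\partial G)$. By \eqref{eq:deg} this forces $\lambda=\lambda'$ and $F=G=F'$, so $\cM=\cM'$. At $F$ the map is a scalar $c$. We have just seen that a nonzero map is nonzero at $F$, so $\varphi-c=0$.
\end{proof}

For a face $F$, let $\cS^F$ be the restriction of $\cL$ to the star of $F$. This is the quotient of $\cL$ with $\cS^F(G)=\cL(G)$ if $G\supseteq F$, and $\cS^F(G)=0$ otherwise. Its splitting is familiar from the proof of Kalai's monotonicity conjecture \cite{BM,BBFK,BL}.

\begin{lemma}\label{lem:star}
The sheaf $\cS^F$ is the direct sum of $\cL^F$ and of sheaves $\cL^G(-i)$ with $G\supsetneq F$ and $i>0$.
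\end{lemma}

\begin{proof}
Let $G\supsetneq F$ and $s\in\cS^F(\partial G)$, and write $\vee$ for the join in the face lattice. The formula $t_H=s_{H\vee F}|_H$ extends $s$ to a section of $\cL$ over the subcomplex $\{H: H\vee F\subsetneq G\}$. This section extends to $G$ because $\cL$ is flabby. Hence $\cS^F$ is pure, and Theorem~\ref{thm:IH}(a) applies. In degrees $\le0$, each nonzero stalk of $\cS^F$ is one copy of $\R$ in degree $0$. So exactly one summand has $i\le 0$, and the stalk at $F$ shows that it is $\cL^F$.
\end{proof}

\section{The quantitative lower bound and an application}\label{sec:QGLBT}

The binomial coefficient comes from the following count. For a cochain complex $C$ of graded modules, $C^p$ is its term in \emph{position} $p$, and $C_j$ is the complex of vector spaces formed by the elements of \emph{degree} $j$.

\begin{lemma}\label{lem:koszul}
Let $C\to E$ be a map of bounded complexes of $A$-modules that vanish in negative degrees. If $C_j$ is exact for all $j>0$, then
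\[
\binom{d+1}{k}\rank\big[H^k(C_0)\to H^k(E_0)\big]\ \le\ \sum_{p\ge0}\beta_{p,k}(E^p).
\]
\end{lemma}

\begin{proof}
Write $\Lambda^q=\bigwedge^qA_1$. For a module $M$ that vanishes in negative degrees, $\Tor_q^A(M,\R)_k$ is the homology at $\Lambda^q\otimes M_{k-q}$ of the Koszul complex
\[
0\to\Lambda^k\otimes M_0\to\Lambda^{k-1}\otimes M_1\to\dots\to\Lambda^0\otimes M_k\to0 .
\]
Apply this to each term of $C$, and let $K(C)$ be the total complex, with $\Lambda^q\otimes C^p_{k-q}$ in position $p-q$. Do the same for $E$. Dividing by the subcomplexes $q<k$ gives the vertical maps in the commutative square
\[
\begin{tikzcd}
H^0(K(C)) \arrow{r}\arrow{d}{\cong} & H^0(K(E))\arrow{d}\\
\Lambda^k\otimes H^k(C_0)\arrow{r} & \Lambda^k\otimes H^k(E_0).
\end{tikzcd}
\]
The left map is an isomorphism, because the subcomplex we divided by is filtered by the exact complexes $\Lambda^q\otimes C_{k-q}$ with $q<k$. So the bottom map has rank at most $\dim H^0(K(E))$. Now $K(E)$ is filtered by the Koszul complexes of the modules $E^p$, whose cohomology in position $0$ is $\Tor^A_p(E^p,\R)_k$. Hence $\dim H^0(K(E))\le\sum_p\beta_{p,k}(E^p)$.
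\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Step 1: the complex of stars.} For $X=N$ and $X=P_W$, define a complex of sheaves $\cC_X$ by
\[
\cC_X^p=\bigoplus_{F\in X,\ |F|=p}\cS^F,\qquad\text{so that }\ \cC_X^0=\cL .
\]
The differential $\delta$ consists of the quotient maps $\cS^F\to\cS^{F'}$, for $F$ a facet of $F'$, multiplied by the cellular incidence signs. We have $\cS^F(N)_0=\R$ for all $F\in N$. Thus $\cC_X(N)_0$ is the augmented cellular cochain complex of $X$, and its cohomology in position $k$ is $\widetilde H^{k-1}(X;\R)$. The projection $\cC_N\to\cC_{P_W}$ induces the restriction of cochains, so
\begin{equation}\label{eq:alpha}
\rank\big[H^k(\cC_N(N)_0)\to H^k(\cC_{P_W}(N)_0)\big]=\alpha_{k-1}(P_W).
\end{equation}

The stalk of $\cC_N$ at $G\in N$ is the tensor product of $\cL(G)$ with the augmented cochain complex of the polytope $G$. It is exact if $G\ne\emptyset$, and concentrated in degree $0$ if $G=\emptyset$. In each positive degree we therefore have an exact complex of flabby sheaves of vector spaces on $N$. Hence $\cC_N(N)_j$ is exact for $j>0$.

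\medskip\noindent
\emph{Step 2: truncation.} Write $\cD=\cC_{P_W}$, and split its terms as in Lemma~\ref{lem:star}. Let $\cT^p$ be the sum of the summands of $\cD^p$ of level $>p$, and form the quotient complex
\[
\cE^p=\cD^p/(\cT^p+\delta\cT^{p-1}).
\]
The unshifted summands $\cL^F$ of $\cD^p$ have level exactly $p$, and all other summands vanish in degree $0$. So $\cE$ and $\cD$ agree in degree $0$. Also $\cE^0=\cL$.

The sheaf $\cE^p$ is the cokernel of $\delta\colon\cT^{p-1}\to\cD^p/\cT^p$. The summands of the source have level $\ge p$, and those of the target have level $\le p$. By Lemma~\ref{lem:level}, this map is a direct sum of real matrices, each acting between copies of a single sheaf $\cL^G(-i)$. By row and column operations, $\cE^p$ is isomorphic to a direct sum of some of the summands of $\cD^p$ of level $\le p$.

\medskip\noindent
\emph{Step 3: the count.} Let $p\ge1$, and let $\cM=\cL^G(-i)$ be one of these summands of $\cE^p$. Then $G$ contains a nonempty face of $P_W$, so every face in $\partial P$ that contains $G$ belongs to $N$. Thus $\cM(N)=\cM(\partial P)$, and Lemma~\ref{lem:tor} gives $\beta_{p,k}(\cE^p(N))=0$.

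Apply Lemma~\ref{lem:koszul} to the composite $\cC_N(N)\to\cD(N)\to\cE(N)$. Since $\cE(N)_0=\cD(N)_0$, equation \eqref{eq:alpha} yields
\[
\binom{d+1}{k}\alpha_{k-1}(P_W)\ \le\ \beta_{0,k}(\cL(N))\ \le\ \beta_{0,k}(\cL(P))\ =\ g_k(P),
\]
where the second inequality holds because $\cL(P)\to\cL(N)$ is onto. \qed

\begin{rem}
If $P$ is simplicial, then $\cS^F$ and $\cL^F$ agree on $\partial P$, and Step~2 can be skipped. In general the stars themselves need not satisfy the conclusion of Lemma~\ref{lem:tor}. Let $P$ be the $4$-cube, and let $u,w$ be opposite vertices of a facet $G$. The space $\cL(G)_1$ consists of all functions on the vertices of $G$. The indicator function of $u$ is not affine, and it vanishes on the proper faces of $G$ that contain $w$. It gives a summand $\cL^G(-1)$ of $\cS^w$, whose module of sections $A_G(-1)$ over $\partial P$ has $\beta_{1,2}=1$. This summand has level $2$, so Step~2 removes it.
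\end{rem}

\subsection{Application: proof of Corollary~\ref{cor:zero}}

The first assertion is a special case of Theorem~\ref{thm:main}. For the second we attach one face to a vertex star, as in \cite{Kalai,ABN}. Suppose that a missing $k$-simplex lies in no facet. Let $v$ be one of its vertices, $F$ its face opposite to $v$, and $X$ the closed star of $v$ in $\partial P$. Then $\partial F\subseteq X$ and $F\notin X$, so we have an exact sequence
\[
0\to\cL(X\cup\{F\})\to\cL(X)\oplus\cL(F)\to\cL(\partial F)\to0 .
\]
The first module is a quotient of $\cL(P)$, and hence has no minimal generator of degree $k$. So the last map is onto on $\Tor^A_1(-,\R)_k$.

On simplices, $\cL$ is the sheaf $G\mapsto A_G$ \cite[Prop.~1.4]{BBFK}. The restriction of a section from $X$ to $\partial F$ is determined by its values on the simplices $v\vee H$ with $H\in\partial F$, and there $\cL^v$ is the only nonzero summand of $\cS^v$. Thus $\cL(X)\to\cL(\partial F)$ factors through $\cL^v(\partial P)$, and it is zero on $\Tor^A_1(-,\R)_k$ by Lemma~\ref{lem:tor}. It follows that $\cL(F)\to\cL(\partial F)$ is onto on $\Tor^A_1(-,\R)_k$. This contradicts the long exact sequence of
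\[
0\to A_F(-k)\to A_F\to\cL(\partial F)\to0,
\]
where the first map multiplies by the product of the equations of the $k$ facets of $F$. \qed

\end{document}
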